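\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{prf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Observer transformations on Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An observer on a Finsler spacetime measures time with the Finsler Lagrangian and distance by radar. I determine when there are transformations between observers which preserve these measurements. In every dimension, and with no regularity assumption on the light cone, there are only two possibilities. If the cone of timelike directions is homogeneous, all observers are related, and the transformations are symmetries of the cone up to a resynchronisation of clocks and a finite ambiguity. For any other cone, the observers related to a given one lie on countably many hypersurfaces of the observer space. No symmetry group is postulated: it is derived from two-way light travel times. In four dimensions exactly three radar geometries result, and I give their observer frames and transformations explicitly. In mathematical terms, a Hilbert geometry whose tangent norms are linearly isometric on a set of positive measure is homogeneous.
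\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Finsler spacetimes replace the Lorentzian metric of general relativity by a Lagrangian $L$ on the tangent bundle, which is homogeneous of degree two but need not be quadratic. Their light cones need not be round. The Lorentz group, which relates the observers at an event in general relativity, is therefore lost in general.

In his review \cite{Pfeifer2019}, Pfeifer concluded that such a geometry can take over three tasks of the metric: it provides a causal structure, observers and gravitational dynamics. The dynamics has since been developed considerably, see \cite{HPV2020,PV2026} and the survey \cite{Sanchez}. The description of observers was explicitly left incomplete. An observer was given a unit time direction, a rest space and a radar length, and two questions remained:
\begin{itemize}
	\item Which physical relation between the spatial directions fixes the frame of an observer?
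	\item Which transformations map observers onto each other, and so generalise local Lorentz transformations?
\end{itemize}

The aim of this article is to answer both questions for the measurements specified in \cite{Pfeifer2019}. The results are:
\begin{itemize}
	\item Transformations between all observers at an event exist if and only if the timelike cone is homogeneous. This conclusion already follows if they exist for a set of observers of positive measure, for example for an arbitrarily small open range of velocities (Theorem~\ref{thm:main}).
	\item Up to a finite ambiguity, these transformations are linear symmetries of the cone followed by a resynchronisation of clocks (Theorem~\ref{thm:main}).
	\item In four dimensions, the radar unit ball shared by all observers is a Euclidean ball, a cylinder with two conical caps, or a rhombic dodecahedron. This fixes the spatial frames, and the finite ambiguity is the spatial inversion (Theorem~\ref{thm:4d}).
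\end{itemize}
The difficulty is that radar only sees the sum of the light travel times in two opposite directions. For a single observer this sum is far from determining the cone. Moreover, we cannot assume that the cone is smooth, since two of the three solutions are not.

I will first compare the problem with earlier work in Section \ref{sec:earlier}. Section \ref{sec:obs} defines observer transformations and states the main theorem. Its proof has two parts. In Section \ref{sec:prop} I extend the equivalence of observers from a given set to all observers, and in Section \ref{sec:cone} I recover the symmetries of the cone. Section \ref{sec:4d} treats frames in four dimensions, and Section \ref{sec:concl} lists what remains open.

The following notation is used. Spacetime has dimension $n+1\geq3$. Most functions depend on a velocity $v\in\R^n$ and a displacement $z\in\R^n$. Derivatives in the direction $w$ are written $D_w$ for the variable $v$ and $\partial_w$ for the variable $z$, and $\nabla$ is the gradient in $z$. For a matrix $A$ we set $X_Af(z)=\nabla f(z)\cdot Az$. For a curve of invertible matrices $B(t)$ the chain rule then reads
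\begin{align}\label{eq:chain}
	\tfrac{\d}{\d t}(f\circ B)=(X_{\dot BB^{-1}}f)\circ B=X_{B^{-1}\dot B}(f\circ B)\,,\qquad \partial_w(f\circ B)=(\partial_{Bw}f)\circ B\,.
\end{align}
The Hilbert space $\mathcal H$ consists of the positively $1$-homogeneous functions of $z$, with the norm of $L^2(S^{n-1})$. A subset of an $n$-dimensional manifold is called \emph{thin} if it is contained in a countable union of $C^1$ hypersurfaces. Thin sets have measure zero and Hausdorff dimension at most $n-1$.

\section{Equivalent observers in Finsler geometry}\label{sec:earlier}
Three lines of work are close to our problem: frames built from the Hessian of $L$, Lagrangians with a transitive symmetry group, and the geometry of Hilbert metrics.

\subsection{Frames from the $L$-metric}
Pfeifer and Wohlfarth used frames which are orthonormal for the Finsler metric, and obtained a groupoid of transformations between them \cite{PW2012}. This construction needs no condition on the cone. However, the radar length, studied in \cite{Pfeifer2014,GP2018}, differs in general from the length defined by this metric. The transformations then fail to preserve measured distances. This is why the problem is posed anew in \cite{Pfeifer2019}.

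\subsection{Transitive symmetry groups}
The closest physical result is due to Minguzzi \cite{Minguzzi}. He defines the relativity principle as the existence of a group of unimodular linear maps acting transitively on the unit shell of $L$. The cone is then homogeneous by assumption. In four dimensions he finds three models, called isotropic, conical and tetrahedral. Models without unimodularity were studied earlier by Bogoslovsky and Goenner \cite{BG}. Minguzzi also remarks that most experiments only measure the two-way speed of light.

We will arrive at the same three cones from two-way measurements alone. We assume no group, no map which preserves the cone or $L$, and nothing about observers outside a given set of positive measure.

\subsection{Hilbert geometry}
The radar length turns out to be the infinitesimal form of Hilbert's projective metric of the timelike cone, whose Finsler structure is described in \cite{Nussbaum}. Several rigidity results are known for this metric. If all tangent norms are Euclidean, the domain is an ellipsoid \cite{Kay}; see \cite{Kurusa} for a refinement with finitely many Euclidean points. A Hilbert geometry which is isometric to a normed space is a simplex \cite{FK}. If the isometry group is transitive, the domain is homogeneous, by Walsh's description of this group \cite{Walsh}.

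These results prescribe either the norm or global isometries. We only assume that the tangent norms are linearly isometric to each other. Such Finsler metrics are called monochromatic, and in the smooth case they are preserved by a linear connection \cite{BM}. They need not have any local isometry. To my knowledge, the monochromatic Hilbert geometries have not been determined before.

\section{Observers and their transformations}\label{sec:obs}
Let $(M,L)$ be a Finsler spacetime in the sense of \cite[Def.~1]{Pfeifer2019}, in dimension $n+1$. Fix an event $x$ and write $V=T_xM$. Let $C\subset V$ be the open convex cone of future timelike vectors. We only use that $L$ is smooth and positive on $C$, and that $g^L_{ab}=\frac12\dot\partial_a\dot\partial_bL$ has signature $(+,-,\dots,-)$ there. No differentiability on $\partial C$ is required.

The cone contains no complete line. Otherwise $C+\R Z=C$ for some $Z\neq0$. The positive concave function $\sqrt L$ would be constant in the direction $Z$, and $g^L$ would be degenerate.

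An \emph{observer} at $x$ is a vector $u\in C$ with $L(u)=1$. Its momentum is $P_u=\frac12\dot\partial_aL(u)\,\d x^a$, so that $P_u(u)=1$, and its rest space is $u^\perp=\ker P_u$. As in \cite{Pfeifer2014}, radar signals travel along $\partial C$. The one-way light time and the radar length of $Z\in V$ are\footnote{The factor $\frac12$ gives the usual length for a Lorentzian metric. It plays no role in the results.}
\begin{align}\label{eq:radar}
	\ell_u(Z)=\inf\{t\,|\,tu+Z\in C\}\,,\qquad \mathcal L_u(Z)=\tfrac12\big(\ell_u(Z)+\ell_u(-Z)\big)\,.
\end{align}
Since $\ell_u(Z+tu)=\ell_u(Z)-t$, the radar length is a function on $V/\R u\cong u^\perp$. We will see below that it is a norm.

\begin{defi}[Observer transformations]\label{def:trafo}
An observer transformation from $u$ to $u'$ is a linear bijection $\Lambda:V\to V$ which preserves
\begin{itemize}
	\item the unit of time: $\Lambda u=u'$;
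	\item simultaneity: $\Lambda(u^\perp)=u'^\perp$;
	\item radar lengths: $\mathcal L_{u'}(\Lambda Z)=\mathcal L_u(Z)$ for all $Z\in u^\perp$.
\end{itemize}
Two observers are equivalent if such a map exists. The radar relativity principle holds at $x$ if all observers at $x$ are equivalent.
\end{defi}
Observer transformations correspond one to one to linear isometries $(V/\R u,\mathcal L_u)\to(V/\R u',\mathcal L_{u'})$. By the Mazur--Ulam theorem, every distance preserving bijection of the rest spaces which fixes the origin is of this kind. Inequivalent observers can therefore be told apart by radar measurements made entirely within their own laboratories.

Let $\Aut(C)$ be the group of linear maps $\Phi$ with $\Phi(C)=C$. The cone is \emph{homogeneous} if this group acts transitively on it. If $\Phi\in\Aut(C)$ maps $u$ to $u'$, then $\mathcal L_{u'}\circ\Phi=\mathcal L_u$ by \eqref{eq:radar}. The corresponding observer transformation is
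\begin{align}\label{eq:LPhi}
	\Lambda_\Phi y=\Phi y+\big(P_u(y)-P_{u'}(\Phi y)\big)u'\,.
\end{align}
The second term resynchronises the clocks of $u'$. The main result says that there is essentially no other way for many observers to be equivalent.

\begin{thm}\label{thm:main}
Let $C$ be the timelike cone at an event of a Finsler spacetime of dimension $n+1\geq3$.
\begin{enumerate}
	\item[(a)] If $C$ is not homogeneous, every class of equivalent observers is thin in the $n$-dimensional observer space.
	\item[(b)] If $C$ is homogeneous, all observers are equivalent. For each observer $u$ there are finitely many observer transformations $J_1,\dots,J_m$ from $u$ to itself, such that every observer transformation starting at $u$ equals $\Lambda_\Phi J_i$ for some $i$ and some $\Phi\in\Aut(C)$.
\end{enumerate}
\end{thm}

For the proof we pass to velocities. As $C$ contains no line, there are linear coordinates $V=\R\times\R^n$ in which
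\begin{align}
	C=\{t(1,v)\,|\,t>0,\ v\in\Omega\}
\end{align}
for a bounded open convex set $\Omega\subset\R^n$. Radial projection is a diffeomorphism from the observer space to $\Omega$. For $v\in\Omega$ define
\begin{align}\label{eq:lrs}
	\ell_v(z)=\inf\{t>0\,|\,v+z/t\in\Omega\}\,,\qquad r_v(z)=\ell_v(z)+\ell_v(-z)\,,\qquad s_v(z)=\ell_v(z)-\ell_v(-z)\,.
\end{align}
Then
\begin{align}\label{eq:member}
	t(1,v)+(0,z)\in C\quad\Leftrightarrow\quad t>\ell_v(z)\,.
\end{align}
Thus the norm $r_v$ is a positive multiple of the radar length of the observer with velocity $v$. Two observers are equivalent precisely when $r_{v'}=r_v\circ B$ for some $B\in\GL(n)$. In Hilbert geometry, $\ell_v$ is the Funk norm and $\frac12r_v$ is the Hilbert norm. The odd part $s_v$ is what radar does not see.

The dependence on $v$ is governed by Okada's identity \cite{Okada}, which we need without smoothness.

\begin{lem}\label{lem:okada}
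The map $(v,B)\mapsto\ell_v\circ B$ from $\Omega\times\GL(n)$ to $\mathcal H$ is $C^1$, and
\begin{align}\label{eq:okada}
	D_w\ell=\ell\,\partial_w\ell\,,\qquad D_wr=\tfrac12\partial_w(rs)\,,\qquad D_ws=\tfrac14\partial_w(r^2+s^2)\,.
\end{align}
\end{lem}
\begin{prf}
Let $K_v$ be the polar body of $\Omega-v$. Whenever $v+w\in\Omega$,
\begin{align}
	\ell_{v+w}(z)=\max_{p\in K_v}\frac{p\cdot z}{1-p\cdot w}\,.
\end{align}
For $w=0$ and almost every $z$ the maximiser is unique, equals $\nabla\ell_v(z)$, and satisfies $p\cdot z=\ell_v(z)$. At such a point the maximum is differentiable in $(w,z)$, with differential $(\delta w,\delta z)\mapsto\ell_v(z)\,p\cdot\delta w+p\cdot\delta z$. The difference quotients are uniformly bounded for $z$ on the unit sphere, so dominated convergence gives differentiability in $\mathcal H$. The differential is continuous, because the gradients of a convergent sequence of convex functions converge almost everywhere.

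This proves the first identity. The function $\bar\ell(z)=\ell(-z)$ obeys $D_w\bar\ell=-\bar\ell\,\partial_w\bar\ell$. Adding and subtracting gives the other two.
\end{prf}

\section{From some observers to all observers}\label{sec:prop}
We first show that the equivalence of observers propagates. If $r_v$ is constant up to linear maps, the second equation in \eqref{eq:okada} confines $s_v$ to a finite dimensional space. The third one then becomes a polynomial ordinary differential equation. Differentiating a family of linear equivalences is also the starting point of \cite{BM}, and of the work \cite{IMN} on Banach's isometric subspace problem.

\begin{prop}\label{prop:frames}
Let $\nu$ be a norm on $\R^n$, and let $\Theta$ be the set of $v\in\Omega$ for which $r_v$ is linearly isometric to $\nu$. If $\Theta$ is not thin, there is a real analytic map $B:\Omega\to\GL(n)$ with
\begin{align}\label{eq:mono}
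	r_v=\nu\circ B(v)\qquad\text{for all }v\in\Omega\,.
\end{align}
\end{prop}
\begin{prf}
\emph{Step 1: a finite dimensional system.} The linear isometry group $G$ of $\nu$ is compact. After replacing $\nu$ by a linearly isometric norm we may assume $G\subset \mathrm O(n)$. Let $\mathfrak g$ be its Lie algebra and $\mathfrak m$ the orthogonal complement of $\mathfrak g$ in $\mathfrak{gl}(n)$. By \eqref{eq:chain}, the map $A\mapsto X_A\nu$ has kernel $\mathfrak g$.

Let $\mathcal S\subset\mathcal H$ be the space of odd Lipschitz functions $q$ such that, for every $w$,
\begin{align}\label{eq:Gamma}
	\tfrac12\partial_w(\nu q)=X_{\Gamma(q,w)}\nu\qquad\text{for some }\Gamma(q,w)\in\mathfrak m\,.
\end{align}
The matrix $\Gamma(q,w)$ is unique, and bilinear in $(q,w)$. If $\Gamma(q,\cdot)=0$, then $\nu q$ is constant and hence $q=0$. So $\mathcal S$ is finite dimensional. Let $\Pi$ be the orthogonal projection onto $\mathcal S$, and put
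\begin{align}
	Y(q,w)=\tfrac14\partial_w(\nu^2+q^2)-X_{\Gamma(q,w)}q\in\mathcal H\,.
\end{align}
Each $Y_w=\Pi Y(\cdot,w)$ is a polynomial vector field on $\mathcal S$. The group $G$ acts orthogonally on $\mathcal H$ and preserves $\mathcal S$, and
\begin{align}
	\Gamma(q\circ g^{-1},gw)=g\Gamma(q,w)g^{-1}\,,\qquad Y(q\circ g^{-1},gw)=Y(q,w)\circ g^{-1}\,.
\end{align}

Let $\mathcal D_0$ be the span of the polynomials $q\mapsto\langle(1-\Pi)Y(q,w),h\rangle$, with $w\in\R^n$ and $h\in\mathcal H$. Let $\mathcal D_{k+1}$ be spanned by $\mathcal D_k$ and all derivatives $\d\varphi(Y_w)$ with $\varphi\in\mathcal D_k$. Every $\mathcal D_k$ is a finite dimensional, $G$-invariant space of polynomials on $\mathcal S$.

\emph{Step 2: local frames.} There is a point $v_1\in\Theta$ such that $\Theta\cap U$ is not thin for any neighbourhood $U$ of $v_1$. Write $r_{v_1}=\nu\circ B_1$, and let $\Pi'$ be the orthogonal projection onto $\{X_A\nu\,|\,A\in\mathfrak m\}$. By Lemma \ref{lem:okada} and the implicit function theorem, the equation
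\begin{align}
	\Pi'\big(r_v\circ B_1^{-1}-\nu\circ e^{A}\big)=0
\end{align}
has a unique small solution $A(v)\in\mathfrak m$ for $v$ near $v_1$, and this solution is $C^1$. Put $B(v)=e^{A(v)}B_1$.

Suppose that $v\in\Theta$ is close to $v_1$ and $r_v=\nu\circ B'$. Then $B'$ is close to $GB_1$, since any sequence $B_k'$ with $\nu\circ B'_k\to\nu\circ B_1$ is bounded and has its limit points in $GB_1$. Hence $B'=ge^{A'}B_1$ with $g\in G$ and small $A'\in\mathfrak m$, and uniqueness gives $A'=A(v)$. So $r_v=\nu\circ B(v)$ holds on $\Theta\cap U$ for some neighbourhood $U$ of $v_1$. On $U$ we define the $C^1$ map $q(v)=s_v\circ B(v)^{-1}$.

\emph{Step 3: a good initial value.} In this step ``generically'' means at all points of $\Theta\cap U$ outside a thin set. If $h$ is a $C^1$ map from $U$ to a Hilbert space, the set where $h=0$ and $\d h\neq0$ is thin, by the implicit function theorem. So if $h$ vanishes generically, $\d h$ does too.

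Apply this to $h=r_v-\nu\circ B(v)$. By \eqref{eq:chain} and \eqref{eq:okada}, generically
\begin{align}
	\tfrac12\partial_{Bw}(\nu q)=X_{(D_wB)B^{-1}}\nu\qquad\text{for all }w\,.
\end{align}
Thus $q(v)\in\mathcal S$, and $(D_wB)B^{-1}=\Gamma(q,Bw)+\gamma_w$ with $\gamma_w\in\mathfrak g$. The last equation in \eqref{eq:okada} now gives
\begin{align}\label{eq:Dq}
	D_wq=Y(q,Bw)-X_{\gamma_w}q\,.
\end{align}
The vector $X_{\gamma_w}q$ is tangent to the $G$-orbit of $q$, so it lies in $\mathcal S$. Taking $h=(1-\Pi)q$ shows that generically $D_wq\in\mathcal S$. Therefore all elements of $\mathcal D_0$ vanish generically at $q(v)$.

Assume the same for $\mathcal D_k$, and take $h=\varphi(\Pi q)$ with $\varphi$ in a basis of $\mathcal D_k$. Then generically $\d\varphi(D_wq)=0$. Since $\mathcal D_k$ is $G$-invariant, $\varphi$ vanishes on the whole orbit of $q(v)$, so $\d\varphi(X_{\gamma_w}q)=0$. By \eqref{eq:Dq}, all elements of $\mathcal D_{k+1}$ vanish generically at $q(v)$.

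A countable union of thin sets is thin. So there is a $v_0\in\Theta\cap U$ such that $q_0=q(v_0)$ lies in $\mathcal S$ and is a common zero of all $\mathcal D_k$. Put $B_0=B(v_0)$.

\emph{Step 4: propagation.} For $v_0+w\in\Omega$, solve the polynomial system
\begin{align}\label{eq:ode}
	\dot B=\Gamma(q,Bw)B\,,\qquad \dot q=\Pi Y(q,Bw)\,,\qquad (B,q)|_{t=0}=(B_0,q_0)\,.
\end{align}
The matrix $B(t)$ stays invertible. For $\varphi\in\mathcal D_k$, the derivative of $\varphi(q(t))$ is a combination of elements of $\mathcal D_{k+1}$ evaluated at $q(t)$, with coefficients analytic in $t$. Hence all derivatives of $\varphi(q(t))$ vanish at $t=0$, and by analyticity $\varphi(q(t))\equiv0$. In particular $\dot q=Y(q,Bw)$, without the projection.

Consider $f_t=\frac12(\nu+q(t))\circ B(t)$. From \eqref{eq:chain}, \eqref{eq:Gamma} and the definition of $Y$ we obtain
\begin{align}
	\dot f=\tfrac12\Big(\tfrac12\partial_{Bw}(\nu q)+\tfrac14\partial_{Bw}(\nu^2+q^2)\Big)\circ B=f\,\partial_wf\,,\qquad f_0=\ell_{v_0}\,.
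\end{align}
By Lemma \ref{lem:okada}, $\ell_{v_0+tw}$ solves the same problem for $0\leq t\leq1$. Both solutions are Lipschitz in $z$, uniformly on compact $t$-intervals. Their difference $\delta$ and their mean $\mu$ satisfy $\dot\delta=\partial_w(\mu\delta)$. With the weight $\omega=(1+|z|^2)^{-n-2}$,
\begin{align}
	\frac{\d}{\d t}\int\delta^2\omega\,\d z=\int\delta^2(\omega\,\partial_w\mu-\mu\,\partial_w\omega)\,\d z\leq c\int\delta^2\omega\,\d z\,,
\end{align}
so $\delta=0$ by Gr\"onwall's inequality. Taking even and odd parts gives
\begin{align}
	r_{v_0+tw}=\nu\circ B(t)\,,\qquad s_{v_0+tw}=q(t)\circ B(t)\,.
\end{align}
These relations bound $B$, $B^{-1}$ and $q$, so the solution of \eqref{eq:ode} exists up to $t=1$. Its value $B(1)$ depends analytically on $w$. Assigning it to the point $v_0+w$ defines the required map on $\Omega$.
\end{prf}

\section{From radar lengths to the light cone}\label{sec:cone}
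We now show that, in the frames \eqref{eq:mono}, the observers also agree on one-way light times, up to a change of synchronisation.

\begin{prop}\label{prop:rigid}
Let $B:\Omega\to\GL(n)$ be any real analytic map satisfying \eqref{eq:mono}. Then, for all $v,v'\in\Omega$, the function $\ell_{v'}\circ B(v')^{-1}-\ell_v\circ B(v)^{-1}$ is linear.
\end{prop}

Fix such a map $B$, and put $A_w(v)=B^{-1}D_wB$. Define
\begin{align}\label{eq:E}
	E_w(v,z)=D_w\ell_v-X_{A_w}\ell_v=\nabla\ell_v(z)\cdot\big(\ell_v(z)w-A_w(v)z\big)\,.
\end{align}
By \eqref{eq:chain},
\begin{align}\label{eq:DlB}
	D_w(\ell\circ B^{-1})=E_w\circ B^{-1}\,,
\end{align}
so it suffices to show that $E_w$ is linear in $z$. Differentiating \eqref{eq:mono} gives
\begin{align}\label{eq:Dr}
	\tfrac12\partial_w(rs)=D_wr=X_{A_w}r\,.
\end{align}
This says that $E_w$ is \emph{odd} in $z$. So far $E_w$ is only known to be locally bounded and measurable.

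\subsection{Analyticity}
The line through $v$ with direction $z$ meets $\partial\Omega$ in two points. By \eqref{eq:E}, $E_w$ varies analytically when the forward point is kept fixed. Being odd, it does so too when the backward point is kept fixed. This forces joint analyticity. The mechanism is familiar from the regularity theory of hyperbolic dynamical systems \cite{Journe,Llave}, and here it has a short direct proof.

We use two facts from \cite[Thm.~1.4.2 and Prop.~8.4.2]{Hormander}:
\begin{itemize}
	\item In any neighbourhood of a point there are cutoff functions $\chi_k$, supported in a fixed compact set and equal to $1$ on a fixed smaller neighbourhood, with $|\partial^\alpha\chi_k|\leq c(ck)^{|\alpha|}$ for $|\alpha|\leq k$.
	\item A distribution is real analytic near a point if it agrees, on a fixed neighbourhood, with a bounded sequence of compactly supported distributions $u_k$ satisfying $|\hat u_k(\eta)|\leq c(ck/|\eta|)^k$ for $k\geq1$.
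\end{itemize}
The constant $c$ may change from line to line, but never depends on $k$.

\begin{lem}\label{lem:analytic}
The function $E_w$ has a real analytic representative on $\Omega\times(\R^n\setminus\{0\})$. For every $v$, it agrees with \eqref{eq:E} for almost all $z$.
\end{lem}
\begin{prf}
Take cutoffs $\chi_k(v,z)$ around a point of $\Omega\times(\R^n\setminus\{0\})$. Add their mirror images, so that they are even in $z$. For fixed $v$, substitute $z=\lambda(a-v)$ with $\lambda>0$ and $a\in\partial\Omega$. Almost every $a$ has a unique outer unit normal $\mathbf n_a$, and then
\begin{align}
	\ell_v(z)=\lambda\,,\qquad\nabla\ell_v(z)=\frac{\mathbf n_a}{\mathbf n_a\cdot(a-v)}\,,\qquad \d z=\lambda^{n-1}\,\mathbf n_a\cdot(a-v)\,\d\lambda\,\d S(a)\,.
\end{align}
Hence the Fourier transform of $\chi_kE_w$ in $(v,z)$ is
\begin{align}
	\widehat{\chi_kE_w}(\xi,\zeta)=\int\d\lambda\int_{\partial\Omega}\d S(a)\,\lambda^ne^{-i\lambda\zeta\cdot a}\int\d v\,e^{-i(\xi-\lambda\zeta)\cdot v}\,\chi_k\big(v,\lambda(a-v)\big)\,\mathbf n_a\cdot\big(w-A_w(v)(a-v)\big)\,.
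\end{align}
Only $\lambda$ in a fixed compact subset of $(0,\infty)$ contribute. Since $A_w$ is analytic, the $k$-th $v$-derivatives of the amplitude are bounded by $c(ck)^k$, uniformly in $a$ and $\lambda$. Integrating by parts $k$ times bounds the inner integral by $c(ck/|\xi-\lambda\zeta|)^k$.

If $\xi\cdot\zeta\leq0$, then $|\xi-\lambda\zeta|^2\geq|\xi|^2+\lambda^2|\zeta|^2$, and so
\begin{align}
	|\widehat{\chi_kE_w}(\xi,\zeta)|\leq c\big(ck/|(\xi,\zeta)|\big)^k\,.
\end{align}
The function $\chi_kE_w$ is odd in $z$, so its transform is odd in $\zeta$. The estimate therefore also holds for $\xi\cdot\zeta\geq0$, and $E_w$ is analytic.

Finally, \eqref{eq:E} and the analytic representative are continuous maps $\Omega\to\mathcal H$ which agree for almost all $v$. They thus agree for all $v$.
\end{prf}

\begin{lem}\label{lem:piece}
For every $v$ there is a non-empty open set $O\subset\R^n\setminus\{0\}$ on which $\ell_v$ is analytic and has a Hessian of constant rank $\rho\leq n-1$.
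\end{lem}
\begin{prf}
Let $w_1,\dots,w_n$ be the standard basis, and let $\mathsf M(z)$ be the linear map of $\R^n\times\R$ given by
\begin{align}
	(p,\tau)\mapsto\Big(\big(p\cdot A_{w_i}z+\tau E_{w_i}(v,z)\big)_{i=1}^n\,,\ p\cdot z\Big)\,.
\end{align}
It is analytic in $z\neq0$. By \eqref{eq:E} and Euler's identity, $(\nabla\ell_v(z),1)$ is an eigenvector with eigenvalue $\ell_v(z)$, for almost every $z$. By continuity, $\ell_v(z)$ is a root of $W(z,t)=\det(t-\mathsf M(z))$ for every $z\neq0$.

This polynomial is monic in $t$. So there is a smallest $j\geq1$ for which $(\partial_t^jW)(z,\ell_v(z))$ does not vanish identically. Near a point where it is non-zero, the implicit function theorem for $\partial_t^{j-1}W=0$ shows that $\ell_v$ is analytic. Restrict further to the points where the rank of the Hessian is maximal. Homogeneity gives $\rho\leq n-1$.
\end{prf}

\subsection{Curved boundary pieces}
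If $\rho=n-1$, the level set $\partial\Omega-v$ of $\ell_v$ has a positive definite second fundamental form somewhere. This case is settled by Benz\'ecri's rescaling argument \cite{Benzecri}.

\begin{lem}\label{lem:curved}
Suppose that $\partial\Omega$ is $C^2$ near some point and has a positive definite second fundamental form there. Then every $r_v$ is Euclidean and every $s_v$ is linear. In particular $\Omega$ is an ellipsoid.
\end{lem}
\begin{prf}
Choose affine coordinates $(y',y_n)$ in which $\Omega$ is given near the origin by $y_n>|y'|^2+o(|y'|^2)$. Under the maps $y\mapsto(y'/\epsilon,y_n/\epsilon^2)$ the domain converges, on bounded sets, to the paraboloid $y_n>|y'|^2$.

The definition \eqref{eq:lrs} is affinely covariant. So the norm $r$ of the rescaled domain at the point $(0,1)$ has the form $\nu\circ B_\epsilon$. It converges pointwise to the corresponding norm of the paraboloid, which is $(z_n^2+4|z'|^2)^{1/2}$. The matrices $B_\epsilon$ are therefore bounded, and any limit point shows that $\nu$ is Euclidean.

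Now fix $v$ and use linear coordinates with $r_v=|z|$. By \eqref{eq:Dr}, the components of $|z|\nabla(|z|s_v)$ are quadratic forms. Euler's identity gives $|z|s_v=T(z)/|z|$ with a cubic form $T$. Since
\begin{align}
	|z|\,\nabla\big(T/|z|\big)=\nabla T-Tz/|z|^2
\end{align}
is polynomial, the irreducible polynomial $|z|^2$ divides $T$. Thus $s_v=T/|z|^2$ is linear, and $\Omega-v=\{|z|+s_v(z)<2\}$ is an ellipsoid.
\end{prf}

\subsection{Ruled boundary pieces}
If $\rho\leq n-2$, a piece of $\partial\Omega$ is ruled. We continue its rulings to their focal points, which may lie outside the closure of $\Omega$. Focal points are a standard tool for hypersurfaces with degenerate Gauss map \cite{AG}. Convexity makes them real, and Lemma \ref{lem:analytic} makes $E_w$ regular there.

\begin{lem}\label{lem:ruled}
If $\rho\leq n-2$ in Lemma \ref{lem:piece}, then $E_w(v,\cdot)$ is linear for every $w$.
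\end{lem}
\begin{prf}
Write $\ell=\ell_v$, $E=E_w(v,\cdot)$ and $\psi(p)=(p\cdot w)p-A_w^{\mathsf T}p$. On $O$ we have $E(z)=\psi(\nabla\ell(z))\cdot z$. If $\rho=0$, then $E$ is linear on an open set, and hence everywhere. So let $\rho\geq1$.

After shrinking $O$, the constant rank theorem gives $\nabla\ell(z)=p(\sigma(z))$. Here $\sigma$ is an analytic submersion onto a ball in $\R^\rho$, and $p$ is an analytic immersion. Denote the derivatives of $p$ with respect to $\sigma^i$ by $p_i$ and $p_{ij}$, and put
\begin{align}
	N_\sigma=\{z\in\R^n\,|\,p_i(\sigma)\cdot z=0\ \text{for all }i\}\,,\qquad R_{ij}(z)=-p_{ij}(\sigma)\cdot z\,.
\end{align}
The space $N_\sigma$ has dimension $n-\rho\geq2$. The Hessian of $\ell$ annihilates $z$, so the fibre over $\sigma$ lies in $N_\sigma$. It has the same dimension, and is thus open in $N_\sigma$. Since $E$ is analytic and $N_\sigma\setminus\{0\}$ is connected,
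\begin{align}\label{eq:Elin}
	E(z)=\psi(p(\sigma))\cdot z\qquad\text{for all }z\in N_\sigma\setminus\{0\}\,.
\end{align}

The pairs $(\sigma,z)$ with $z\in N_\sigma\setminus\{0\}$ form a manifold $\mathcal I$. Its tangent vectors $(\delta\sigma,\delta z)$ are the solutions of
\begin{align}\label{eq:tangent}
	p_i\cdot\delta z=R_{ij}(z)\,\delta\sigma^j\,,
\end{align}
and every $\delta\sigma$ occurs. For $z$ in the original fibre and $\delta\sigma=\d\sigma(\delta z)$, we find $\mathrm{Hess}\,\ell(\delta z,\delta z)=R_{ij}\delta\sigma^i\delta\sigma^j$. As $\ell$ is convex with Hessian of rank $\rho$, the matrix $R(z)$ is positive definite there.

Differentiate \eqref{eq:Elin} along $\mathcal I$. Tangent vectors with $\delta\sigma=0$ show that $\nabla E(z)-\psi(p)=c^i(z)p_i$, with functions $c^i$ continuous on $N_\sigma\setminus\{0\}$. General tangent vectors then give
\begin{align}\label{eq:Rc}
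	R_{ij}(z)\,c^i(z)=b_j(z)\,,\qquad b_j(z)=\frac{\partial(\psi\circ p)}{\partial\sigma^j}\cdot z\,.
\end{align}

Fix $\sigma$, a point $z_0$ of the original fibre, and any $z_1\in N_\sigma$ independent of $z_0$. After a linear change of the parameters we may assume $R(z_0)=1$ and $R(z_1)=\mathrm{diag}(\mu_1,\dots,\mu_\rho)$. On the plane $z=t_0z_0+t_1z_1$, equation \eqref{eq:Rc} becomes
\begin{align}
	(t_0+\mu_jt_1)\,c^j(z)=b_j(z)\qquad\text{(no sum).}
\end{align}
The linear function $b_j$ therefore vanishes on the line $t_0+\mu_jt_1=0$, and is a constant multiple of $t_0+\mu_jt_1$. So $c^j$ is constant on the punctured plane. As $z_1$ was arbitrary, $\nabla E$ has a constant value $\kappa(\sigma)$ on $N_\sigma\setminus\{0\}$. The function $\kappa$ is analytic, as one sees by composing $\nabla E$ with a local section of the submersion.

Differentiating $\nabla E(z)=\kappa(\sigma)$ along $\mathcal I$ gives
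\begin{align}
	\mathrm{Hess}\,E(z)\,\delta z=\frac{\partial\kappa}{\partial\sigma^j}\,\delta\sigma^j\,.
\end{align}
At the focal point $z=z_1-\mu_jz_0\neq0$, the $j$-th column of $R(z)$ vanishes. By \eqref{eq:tangent}, the vector with $\delta z=0$ and $\delta\sigma^i=\delta^i_j$ is tangent to $\mathcal I$ there. Hence $\partial\kappa/\partial\sigma^j=0$ for every $j$ and $\sigma$. Thus $\nabla E$ is constant on $O$, and the homogeneous analytic function $E$ is linear.
\end{prf}

\subsection{Completion of the proof}
\begin{prf}[Proof of Proposition \ref{prop:rigid}]
If Lemma \ref{lem:piece} gives $\rho=n-1$ for some $v$, Lemma \ref{lem:curved} applies. Then $\ell_v\circ B(v)^{-1}-\frac12\nu$ is linear for all $v$. Otherwise Lemma \ref{lem:ruled} applies at every $v$, and the claim follows by integrating \eqref{eq:DlB} along segments.
\end{prf}

\begin{prf}[Proof of Theorem \ref{thm:main}]
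Suppose that some class of observers is not thin. By Propositions \ref{prop:frames} and \ref{prop:rigid}, for any $v,v'\in\Omega$ there are $K\in\GL(n)$ and a linear form $\theta$ with $\ell_{v'}(Kz)=\ell_v(z)+\theta(z)$. By \eqref{eq:member}, the linear map
\begin{align}\label{eq:Phi}
	\Phi:\ t(1,v)+(0,z)\mapsto\big(t+\theta(z)\big)(1,v')+(0,Kz)
\end{align}
preserves $C$. It sends $(1,v)$ to $(1,v')$. Together with the dilations, these maps act transitively on $C$. This proves (a).

Now let $C$ be homogeneous. By \eqref{eq:LPhi} all observers are equivalent. Let $u$ have velocity $v_1$, and take $\nu=r_{v_1}$. Its isometry group $G$ is the group of observer transformations from $u$ to itself. Proposition \ref{prop:frames} provides a map $B$, and after multiplying it by an element of $G$ we may assume $B(v_1)=1$.

Let $\gamma\in\mathfrak g$. Choose $v_0\neq v_1$ and an affine function $\tau$ on $\Omega$ with $\tau(v_0)=0$ and $\tau(v_1)=1$. The map $e^{-\tau\gamma}B$ is analytic and also satisfies \eqref{eq:mono}. Applying Proposition \ref{prop:rigid} to both maps, at the points $v_0$ and $v_1$, shows that $\ell_{v_1}\circ e^{\gamma}-\ell_{v_1}$ is linear. By \eqref{eq:Phi}, $e^\gamma$ is induced by an automorphism of $C$ which fixes $u$. Hence so is every element of the identity component $G^0$.

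Since $G$ is compact, $G^0$ has finitely many cosets $G^0J_i$. If $\Lambda$ is an observer transformation from $u$ to $u'$, choose $\Phi_0\in\Aut(C)$ with $\Phi_0u=u'$. Then $\Lambda_{\Phi_0}^{-1}\Lambda=\Lambda_{\Phi_1}J_i$ for some $i$ and some automorphism $\Phi_1$ fixing $u$. So $\Lambda=\Lambda_{\Phi_0\Phi_1}J_i$, which proves (b).
\end{prf}

Proposition \ref{prop:frames} and Lemma \ref{lem:curved} also give the following statement in every dimension.

\begin{cor}\label{cor:round}
Suppose that $\partial\Omega$ has a $C^2$ piece with positive definite second fundamental form. Then either $C$ is the cone of a Lorentzian metric, or every class of equivalent observers is thin.
\end{cor}
The hypothesis holds as soon as $L$ is smooth, with non-degenerate $g^L$, near a single non-zero vector of $\partial C$. Indeed, up to sign and scale, the second fundamental form is then the restriction of $g^L$ to the null hyperplane, modulo the null direction.

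The dimension $n-1$ in Theorem \ref{thm:main}(a) cannot be lowered. Let $\eta$ be the Minkowski form and consider
\begin{align}\label{eq:half}
	L=\eta^{1-b}(y^1)^{2b}\,,\qquad C=\{\eta>0,\ y^0>0,\ y^1>0\}\,,\qquad 0<b<1\,.
\end{align}
The Hessian of $-\log L$ is positive definite on $C$, so $g^L$ is Lorentzian. The cone is not homogeneous, by Corollary \ref{cor:round}. Yet the Lorentz transformations which fix $y^1$ relate all observers on each hypersurface $y^1=\mathrm{const}\cdot\sqrt\eta$.

The proofs used nothing about $\Omega$ except that it is bounded, open and convex. The dual unit ball of $r_v$ is the difference body $K_v-K_v$, and the bodies $K_v$ are, up to affine maps, the compact cross sections of the dual cone. We thus also have a purely geometric result.

\begin{cor}\label{cor:hilbert}
A Hilbert geometry whose tangent norms are linearly isometric on a set of positive measure is projectively homogeneous. A closed pointed convex cone with non-empty interior, all of whose compact cross sections have linearly equivalent difference bodies, has homogeneous interior.
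\end{cor}

\section{Observer frames in four dimensions}\label{sec:4d}
Theorem \ref{thm:main} tells us when a relation between the spatial directions can be prescribed in the same way for every observer.

\begin{defi}[Radar frames]\label{def:frames}
Let $\nu$ be a norm on $\R^n$. A radar frame of type $\nu$ for the observer $u$ is a basis $e_0=u$, $e_1,\dots,e_n\in u^\perp$ such that $\mathcal L_u(z^\alpha e_\alpha)=\nu(z)$ for all $z$.
\end{defi}
An observer can check this condition by radar alone. Any two frames of the same type are related by exactly one observer transformation. So one type serves all observers at $x$ if and only if $C$ is homogeneous.

\begin{thm}\label{thm:4d}
Let $\dim M=4$. If some class of equivalent observers at $x$ is not thin, then $C$ is linearly isomorphic to one of the following cones. Conversely, for these cones every observer has radar frames of the type shown, and they are unique up to the group $G$. Here $|z_\perp|=(z_1^2+z_2^2)^{1/2}$.
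\begin{center}
\begin{tabular}{lllll}
	\hline
	& cone & $\nu(z)$ & unit ball & $G$\\
	\hline
	round & $y^0>\sqrt{(y^1)^2+(y^2)^2+(y^3)^2}\quad$ & $\sqrt{z_1^2+z_2^2+z_3^2}$ & ball & $\mathrm O(3)$\\
	conical & $y^0>\sqrt{(y^1)^2+(y^2)^2},\ y^3>0$ & $\max\{|z_\perp|,\frac12|z_\perp|+|z_3|\}\quad$ & capped cylinder & $\mathrm O(2)\times\mathbb Z_2$\\
	tetrahedral$\quad$ & $y^0,y^1,y^2,y^3>0$ & $\max_{i<j}(|z_i|+|z_j|)$ & rhombic dodecahedron$\quad$ & $S_4\times\mathbb Z_2$\\
	\hline
\end{tabular}
\end{center}
In each case every observer transformation is $\Lambda_\Phi$ or $\Lambda_\Phi J$, where $\Phi\in\Aut(C)$ and $J$ is the inversion of the rest space.
\end{thm}
\begin{prf}
By Vinberg's classification, the three cones listed are the only homogeneous cones without lines in dimension four \cite{Vinberg,Minguzzi}. The first claim thus follows from Theorem \ref{thm:main}. By homogeneity, it remains to evaluate \eqref{eq:radar} at one vector $u$ of each cone.
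\begin{itemize}
	\item For the round cone and $u=(1,0,0,0)$ we obtain the Euclidean norm. The stabiliser of $u$ is $\mathrm O(3)$.
	\item For the conical cone take $u=(1,0,0,1)$, and put $z=(Z^1,Z^2,\frac12(Z^3-Z^0))$. Then $\ell_u(Z)=\max\{|z_\perp|-Z^0,-Z^3\}$, and symmetrising gives the stated norm. The extreme points of its unit ball are two apices and two circles. A linear isometry preserves the pair of apices and the pair of circles, so $G=\mathrm O(2)\times\{\pm1\}$. The first factor comes from the stabiliser of $u$.
	\item For the tetrahedral cone and $u=(1,1,1,1)$ we find $\mathcal L_u(Z)=\frac12(\max_aZ^a-\min_aZ^a)$. Modulo $u$, write
	\begin{align*}
		Z=(z_1+z_2+z_3,\ z_1-z_2-z_3,\ -z_1+z_2-z_3,\ -z_1-z_2+z_3)\,.
	\end{align*}
	This gives the stated norm. A linear isometry permutes the six four-valent vertices of the unit ball, which lie on the coordinate axes. So $G$ consists of the $48$ signed permutations. The permutations of the $y^a$ induce the $24$ of them with an even number of sign changes, and $-1$ supplies the rest.
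\end{itemize}
In each case $G$ is generated by the stabiliser of $u$ in $\Aut(C)$ and by $J$. The last claim follows as in the proof of Theorem \ref{thm:main}(b).
\end{prf}

The theorem has the following consequences for Lagrangians in use.
\begin{itemize}
	\item For a Lorentzian metric, and for Minguzzi's Lagrangians $(y^3)^{1/2}\big((y^0)^2-(y^1)^2-(y^2)^2\big)^{3/4}$ and $(y^0y^1y^2y^3)^{1/2}$, every automorphism of the cone rescales $L$ by a constant. The resynchronisation in \eqref{eq:LPhi} vanishes, and one recovers the orthochronous Lorentz group and the symmetry groups of \cite{Minguzzi}.
	\item The radar relativity principle holds for every $L$ with a round cone. This includes the Bogoslovsky Lagrangian with a lightlike $1$-form, and the anisotropic rescalings of a metric which arise in \cite{Pfeifer2019} from the Ehlers--Pirani--Schild axioms. The observer transformations are then rescaled Lorentz transformations followed by a resynchronisation. So our hypothesis is strictly weaker than that of \cite{Minguzzi}.
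	\item The principle fails for the Bogoslovsky Lagrangian \eqref{eq:half} with a spacelike $1$-form. By Corollary \ref{cor:round}, it also fails for a bi-metric cone, the intersection of two round cones, unless one of these contains the other.
\end{itemize}

\section{Conclusion and Outlook}\label{sec:concl}
The description of observers on Finsler spacetimes can be completed in terms of clocks and radar, and we have found exactly when all observers then measure the same geometry:
\begin{itemize}
	\item Theorem \ref{thm:main} shows that this happens if and only if the timelike cone is homogeneous. Otherwise the radar geometry of an observer restricts its velocity to a thin set.
	\item Equation \eqref{eq:LPhi} gives the transformations which replace the local Lorentz transformations.
	\item Definition \ref{def:frames} and Theorem \ref{thm:4d} fix the spatial frames in four dimensions.
\end{itemize}

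Several questions remain. In more than four dimensions I have not determined the finitely many maps $J_i$ for a general homogeneous cone. For a comparison with experiments one would like a quantitative version of Theorem \ref{thm:main}, in which approximately isometric radar norms force the cone to be close to a homogeneous one. In birefringent geometries, signals on the further light cones provide additional radar lengths, which were not used here.

Finally, all results concern a single tangent space and make no use of a field equation. The conical and tetrahedral cones define preferred line fields on spacetime. It would be interesting to know which of these structures are compatible with the gravitational dynamics reviewed in \cite{Pfeifer2019}.

\end{document}
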